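\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Mc}{\mathcal M}
\newcommand{\hg}{\mathfrak h}
\newcommand{\eg}{\mathfrak e}
\newcommand{\wg}{\mathfrak w}
\newcommand{\Hs}{\mathsf H}
\newcommand{\Es}{\mathsf E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp stability of the plasma-vacuum interface]{The sharp stability condition for the linearized MHD-Maxwell free interface problem}
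\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional interface between an ideal compressible plasma and a vacuum governed by the Maxwell equations. Catania, D'Abbicco and Secchi proved an $H^1_{\tan}$ estimate for the linearized problem when the two magnetic fields are not collinear and the electric field $\hat\mu$ seen by the plasma at the interface is small. We determine the exact range of $\hat\mu$. We give explicit thresholds $\mu_\pm$, depending on the local state, such that the estimate holds for variable coefficients if $\mu_-<\hat\mu<\mu_+$ uniformly on the interface. For a smooth basic state it fails if $\hat\mu\notin[\mu_-,\mu_+]$ at a single point. A planar interface with nonzero vacuum pressure is violently unstable if and only if $\hat\mu\notin[\mu_-,\mu_+]$. The speed of light is not assumed to be large.
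\end{abstract}

\maketitle

\section{Introduction}

A magnetically confined plasma is separated from the surrounding vacuum by a free interface. The classical model \cite{BFKK} neglects the displacement current. It is locally well posed when the magnetic fields on the two sides are not collinear \cite{ST}. If the full Maxwell system is kept in vacuum, the normal electric field works against the magnetic tension, and one has to ask how large this field may be.

Trakhinin \cite{T12} showed for relativistic plasmas that a weak electric field allows an energy estimate, whereas a strong one may cause ill-posedness. For the non-relativistic problem considered here, Catania, D'Abbicco and Secchi \cite{CDS} proved the variable coefficient estimate under non-collinearity and an unquantified smallness condition on the scalar $\hat\mu$ in \eqref{mu}. Mandrik and Trakhinin \cite{MT} found a sufficient condition for well-posedness when the plasma expands, and proved instability for particular states. Both papers leave the Kreiss--Lopatinski condition for a general state undetermined. For \emph{incompressible} plasmas and sufficiently large speed of light, the instability criterion was found in \cite{T20}, and a constant coefficient estimate in the stable region was proved in \cite{MSTT}. Recently Secchi, Trakhinin and Wang \cite{STW} replaced the smallness assumption of \cite{T12} by a quantitative sufficient condition.

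We find the exact thresholds $\mu_\pm$ for compressible plasmas. Theorem~\ref{main} gives the estimate of \cite{CDS} in the whole range $\mu_-<\hat\mu<\mu_+$, and Theorem~\ref{sharp} shows that this range is optimal.

The proof of the estimate combines the secondary symmetrization of the Maxwell equations \cite{T12,CDS} with the one that Trakhinin \cite{T05} obtained for MHD from cross-helicity. As in \cite{STW}, the dangerous boundary term is made part of the energy, and time derivatives are treated after spatial ones. The new point is that the parameter of the symmetrization depends on the direction of the tangential frequency. For each direction the energy is bounded below by minimization at fixed front, in the spirit of \cite{BFKK}, and the bound is the Lopatinski determinant at a real frequency. For the converse one has to deal with waves of negative energy, which for a given direction may be neutrally stable. Using Wolff's boundary fixed point theorem, we show that beyond the thresholds some direction is nevertheless unstable.

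\medskip
Let $x'=(x_2,x_3)$. In the plasma region $x_1>\varphi(t,x')$ the equations are
\begin{gather*}
\p_t\rho+\dv(\rho v)=0,\qquad \rho(\p_t+v\cdot\nabla)v-(H\cdot\nabla)H+\nabla q=0,\\
\p_tH=\nabla\times(v\times H),\qquad (\p_t+v\cdot\nabla)S=0,\qquad \dv H=0,
\end{gather*}
where $q=p+\frac12|H|^2$ and $\rho=\rho(p,S)$. In the vacuum region $x_1<\varphi(t,x')$,
\begin{equation}\label{maxwell}
\ep\p_t\Hc+\nabla\times\Ec=0,\qquad \ep\p_t\Ec-\nabla\times\Hc=0,\qquad \dv\Hc=\dv\Ec=0,
\end{equation}
where $1/\ep$ is the speed of light. On the interface, with $N=(1,-\p_2\varphi,-\p_3\varphi)$,
\[
\p_t\varphi=v\cdot N,\quad 2q=|\Hc|^2-|\Ec|^2,\quad H\cdot N=\Hc\cdot N=0,\quad N\times\Ec=\ep\,\p_t\varphi\,\Hc .
\]
We write $U=(q,v,H,S)$ and $\Wc=(\Hc,\Ec)$.

Sections~\ref{s2} and~\ref{s3} recall the linearized problem and the function spaces. The results are stated in Section~\ref{s4} and proved in Sections~\ref{s5} and~\ref{s6}. The normal modes are computed in Appendix~\ref{app}.

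\section{The linearized problem}\label{s2}

\subsection{Basic state}
Set $\Omega^\pm=\{\pm x_1>0\}$, $\Gamma=\{x_1=0\}$, $Q_T^\pm=(-\infty,T]\times\Omega^\pm$ and $\omega_T=(-\infty,T]\times\Gamma$. Subscripts on $\varphi,\hat\varphi,\psi,\hat\Psi$ denote derivatives. Subscripts on vectors denote components, and $\hat v'=(\hat v_2,\hat v_3)$, etc.

The interface of the basic state $(\hat U,\hat\Wc,\hat\varphi)$ is flattened by $x\mapsto(x_1+\hat\Psi,x')$, where $\hat\Psi=\hat\varphi$ and $\hat\Psi_1=0$ on $\omega_T$, and $J:=1+\hat\Psi_1\ge1/2$. Put
\begin{gather*}
N=(1,-\hat\Psi_2,-\hat\Psi_3),\qquad \hat\eta f=(f\cdot N,Jf_2,Jf_3),\\
\hat\p_1=J^{-1}\p_1,\qquad \hat\p_j=\p_j-\hat\Psi_j\hat\p_1\quad(j=t,2,3),\qquad D_t=\hat\p_t+\hat v\cdot\hat\nabla .
\end{gather*}
Then $\dv(\hat\eta f)=J\hat\nabla\cdot f$. Let $\hat\rho$ be the density and $\hat c=\hat\rho_p^{-1/2}$ the sound speed. We assume that, for some $\kappa,\delta>0$,
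\begin{gather}
\|(\hat U,\hat\rho,\hat c)\|_{W^{3,\infty}}+\|\hat\Wc\|_{W^{3,\infty}}+\|\nabla_{t,x}\hat\Psi\|_{W^{3,\infty}}\le\kappa,\qquad \hat\rho,\hat c\ge\delta,\label{H1}\\
\ep|\hat\Psi_t|\le1-\delta\ \text{ in }Q_T^-,\qquad \ep|\hat v|\le1-\delta\ \text{ on }\omega_T,\label{H2}\\
\hat\varphi_t=\hat v\cdot N,\quad \hat H\cdot N=\hat\Hc\cdot N=0,\quad N\times\hat\Ec=\ep\hat\varphi_t\hat\Hc\ \text{ on }\omega_T,\label{H3}
\end{gather}
and that $\hat h=\hat\eta\hat H$ is divergence free. By \eqref{H3}, on $\omega_T$ we have
\begin{equation}\label{mu}
\hat\Ec+\ep\hat v\times\hat\Hc=\hat\mu N,\qquad \hat\mu:=\hat\Ec_1+\ep\hat v_2\hat\Hc_3-\ep\hat v_3\hat\Hc_2 .
\end{equation}

\subsection{Linearized problem}
From now on $(U,\Wc,\varphi)$ denotes the perturbation. Define
\begin{gather*}
z=\frac{q-\hat H\cdot H}{\hat\rho\hat c^2},\quad b=H-z\hat H,\quad (u,h,\hg,\eg)=(\hat\eta v,\hat\eta H,\hat\eta\Hc,\hat\eta\Ec),\\
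\Hs=(J\Hc_1,\ \Hc_2+\hat\Psi_2\Hc_1+\ep\hat\Psi_t\Ec_3,\ \Hc_3+\hat\Psi_3\Hc_1-\ep\hat\Psi_t\Ec_2),\\
\Es=(J\Ec_1,\ \Ec_2+\hat\Psi_2\Ec_1-\ep\hat\Psi_t\Hc_3,\ \Ec_3+\hat\Psi_3\Ec_1+\ep\hat\Psi_t\Hc_2).
\end{gather*}
The reduced linearized problem of \cite[Section 2]{CDS} consists of the equations
\begin{gather}
\begin{pmatrix}D_tz+\hat\nabla\cdot v\\ \hat\rho D_tv-(\hat H\cdot\hat\nabla)H+\hat\nabla q\\ D_tb-(\hat H\cdot\hat\nabla)v\\ D_tS\end{pmatrix}+\mathcal CU=F\quad\text{in }Q_T^+,\label{P}\\
\ep\p_t\hg+\nabla\times\Es=0,\qquad \ep\p_t\eg-\nabla\times\Hs=0\quad\text{in }Q_T^-,\label{V}
\end{gather}
the boundary conditions on $\omega_T$
\begin{gather}
u_1=\varphi_t+\hat v'\cdot\nabla'\varphi-\varphi\,\p_1(\hat v\cdot N),\label{B1}\\
q=q^--[\p_1\hat q]\varphi,\qquad q^-:=\hat\Hc_2\Hs_2+\hat\Hc_3\Hs_3-\hat\Ec_1\eg_1,\label{B2}\\
\Es_2=\ep\p_t(\varphi\hat\Hc_3)-\p_2(\varphi\hat\Ec_1),\qquad \Es_3=-\ep\p_t(\varphi\hat\Hc_2)-\p_3(\varphi\hat\Ec_1),\label{B3}
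\end{gather}
and the constraints
\begin{gather}
\dv h=0\ \text{ in }Q_T^+,\qquad \dv\hg=\dv\eg=0\ \text{ in }Q_T^-,\label{C1}\\
h_1=\dv'(\varphi\hat H'),\qquad \hg_1=\dv'(\varphi\hat\Hc')\ \text{ on }\omega_T.\label{C2}
\end{gather}
Here $q^-=\hat\Hc\cdot\Hc-\hat\Ec\cdot\Ec$ and $[\p_1\hat q]=\p_1\hat q-\hat\Hc\cdot\p_1\hat\Hc+\hat\Ec\cdot\p_1\hat\Ec$. The matrix $\mathcal C$ depends on the basic state and its first derivatives, and we use only that it is bounded in $W^{2,\infty}$. Under \eqref{C1}, system \eqref{V} is equivalent to \eqref{maxwell} with $\hat\p$ in place of $\p$.

By a \emph{solution} we mean a triple that satisfies all of \eqref{P}--\eqref{C2} and vanishes for $t<0$. The further assumptions made in \cite{CDS} on the basic state serve to derive this problem and to propagate the constraints.

\section{Function spaces}\label{s3}

Let $Z_0=\p_t$, $Z_1=\sigma(x_1)\p_1$, $Z_2=\p_2$, $Z_3=\p_3$, where $\sigma$ is smooth and nondecreasing, equal to $x_1$ near $0$ and to $1$ for large $x_1$. For $\gamma\ge1$ write $f_\gamma=e^{-\gamma t}f$ and
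\[
\|f\|^2_{H^1_{\tan,\gamma}(Q_T^+)}=\gamma^2\|f\|^2_{L^2(Q_T^+)}+\sum_{j=0}^3\|Z_jf\|^2_{L^2(Q_T^+)} .
\]
The spaces $H^m_\gamma$ are the Sobolev spaces with weight $(\gamma^2+|\xi|^2)^{m/2}$. The symbol $\|\cdot\|$ denotes the spatial $L^2$ norm at fixed time, and $\|f\|_{\tan}^2=\|f\|^2+\sum_{j=0}^3\|Z_jf\|^2$. For a solution we set
\[
\Nc(t)^2=\|U\|_{\tan}^2+\|\p_1(q,u_1,h_1)\|^2+\|(\Wc,\nabla_{t,x}\Wc)\|^2+\|\varphi\|^2_{H^{3/2}(\Gamma)}+\|F\|^2 .
\]

\section{The main results}\label{s4}

A \emph{state} is a value of $(\hat\rho,\hat c,\hat v,\hat H,\hat\Hc,\hat\Ec,N)$ satisfying \eqref{H3}, $\hat\rho,\hat c>0$ and $\ep|\hat v|<1$. Put $n=N/|N|$ and $v_n=\hat v\cdot n$. For a unit vector $k\perp n$ and $\lambda\in\R$, put
\[
k^\perp=n\times k,\quad A=\hat H\cdot k,\quad B=\hat\Hc\cdot k,\quad B^\perp=\hat\Hc\cdot k^\perp,\quad s_\lambda=(\hat v+\lambda\hat H)\cdot k .
\]
We call $\lambda$ \emph{admissible} for $k$ if
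\[
|\lambda|<\lambda_*:=\frac{\hat c}{(\hat\rho\hat c^2+|\hat H|^2)^{1/2}},\qquad \ep^2(v_n^2+s_\lambda^2)<1 .
\]
These $\lambda$ form an open interval containing $0$. For admissible $\lambda$ define
\begin{gather*}
m_+=\Big(1+\frac{\hat\rho\lambda^4A^2}{\hat c^2(1-\lambda^2/\lambda_*^2)}\Big)^{1/2},\qquad m_-=\big(1-\ep^2(v_n^2+s_\lambda^2)\big)^{1/2},\\
P=\frac{(1-\hat\rho\lambda^2)A^2}{m_+},\qquad r=(m_-P+m_-^2B^2)^{1/2},\qquad \beta=\ep(B\,\hat v\cdot k^\perp+\lambda AB^\perp).
\end{gather*}
The thresholds are
\begin{equation}\label{thr}
\mu_\pm=\pm\frac1{|N|}\ \min_{k\perp n,\ |k|=1}\ \ \max_{\lambda\text{ admissible}}\ (r\mp\beta).
\end{equation}
They do not depend on $\hat\Ec$. We also need
\begin{equation}\label{Delta}
\ell=|N|\hat\mu+\beta=\hat\Ec\cdot n+\ep s_\lambda B^\perp,\qquad \Delta_\lambda(k)=P+m_-B^2-\frac{\ell^2}{m_-}=\frac{r^2-\ell^2}{m_-}.
\end{equation}

\begin{lemma}\label{prop}
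\begin{enumerate}
\item[(i)] The maxima in \eqref{thr} are attained and are continuous in the state and $k$.
\item[(ii)] If $\hat H\times\hat\Hc\ne0$, then $\mu_-<0<\mu_+$. Otherwise $\mu_-=\mu_+=0$.
\item[(iii)] We have $\mu_-<\hat\mu<\mu_+$ if and only if every $k$ has an admissible $\lambda$ with $\Delta_\lambda(k)>0$. The same holds with non-strict inequalities throughout.
\item[(iv)] Let $2\mu_0^2=|\hat H|^2+|\hat\Hc|^2-\big((|\hat H|^2+|\hat\Hc|^2)^2-4|\hat H\times\hat\Hc|^2\big)^{1/2}$, $\mu_0\ge0$. Then
\[
(1-\ep^2|\hat v|^2)^{1/2}\mu_0-\ep|\hat v||\hat\Hc|\le\pm|N|\mu_\pm\le\mu_0+\ep(|\hat v|+\hat c)|\hat\Hc| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The closure of the admissible interval varies continuously. Since $0\le P\le A^2$, and $P\to0$ as $|\lambda|\to\lambda_*$, the functions $r,\beta$ extend to it and are jointly continuous. If $A=0$, they do not depend on $\lambda$. If $A\ne0$, then near an endpoint $\lambda_e$ we have $P\ge c|\lambda-\lambda_e|^{1/2}$, and hence $r\ge r(\lambda_e)+c|\lambda-\lambda_e|^{1/2}$. So the maxima are interior, which proves (i).

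For $\lambda=0$ we have $r^2=m_-A^2+m_-^2B^2$ and $m_->\ep|\hat v\cdot k^\perp|$. Thus $r>|\beta|$ unless $A=B=0$, in which case $r=\beta=0$ for all $\lambda$. This gives (ii).

Next, $\Delta_\lambda>0$ means $|N|\hat\mu\in(-r-\beta,r-\beta)$. Unless $A=B=0$, these intervals are nonempty and vary continuously with $\lambda$, so their union is an interval. The same is always true of their closures. This gives (iii).

Finally, $\mu_0^2=\min_k(A^2+B^2)$. The lower bound in (iv) comes from $\lambda=0$. The upper bound comes from $r^2\le A^2+B^2$ and $\lambda_*|\hat H|\le\hat c$.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{H1}--\eqref{H3} and
\begin{equation}\label{S}
\mu_-+\delta\le\hat\mu\le\mu_+-\delta\quad\text{on }\omega_T .
\end{equation}
There are constants $C$ and $\gamma_0\ge1$, depending only on $\kappa,\delta,\ep$ and $\|\mathcal C\|_{W^{2,\infty}}$, with the following property. Every solution $(U,\Wc,\varphi)\in H^1_{\tan}(Q_T^+)\times H^1(Q_T^-)\times H^1(\omega_T)$ with $F\in H^1_{\tan}(Q_T^+)$ satisfies
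\begin{equation}\label{pointwise}
\Nc(t)\le C\int_0^te^{\gamma_0(t-t')/2}\|F(t')\|_{\tan}\,dt'\quad\text{for a.e. }t\in[0,T],
\end{equation}
and, for all $\gamma\ge\gamma_0$,
\begin{multline}\label{est}
\gamma\Big(\|U_\gamma\|^2_{H^1_{\tan,\gamma}(Q_T^+)}+\|\Wc_\gamma\|^2_{H^1_\gamma(Q_T^-)}+\|(q,u_1,h_1)_\gamma\|^2_{H^{1/2}_\gamma(\omega_T)}\Big)\\
+\gamma^2\|\varphi_\gamma\|^2_{H^1_\gamma(\omega_T)}\le\frac C\gamma\|F_\gamma\|^2_{H^1_{\tan,\gamma}(Q_T^+)} .
\end{multline}
\end{theorem}

The \emph{frozen problem} at a state has this state as constant coefficients, with $\hat\Psi$ affine in $(t,x')$, no zero order terms and $F=0$. A \emph{growing mode} solves its equations, boundary conditions and constraints, is nonzero, and has the form $e^{\tau_0t+i\xi\cdot x'}(U(x_1),\Wc(x_1),\varphi)$ with $\re\tau_0>0$, $\xi\in\R^2\setminus0$ and $L^2$ profiles. By scaling, a growing mode gives an example of Hadamard ill-posedness.

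\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] At a state with $|\hat\Hc|\ne|\hat\Ec|$, the frozen problem has a growing mode if and only if $\hat\mu\notin[\mu_-,\mu_+]$.
\item[(b)] Let the basic state be as in Section~\ref{s2}, and let all coefficients have bounded derivatives of every order. Suppose that \eqref{est} holds, with some $C$ and $\gamma_0$, for all solutions as in Theorem~\ref{main}. Then $\hat H\times\hat\Hc\ne0$ and $\mu_-\le\hat\mu\le\mu_+$ at every point of $\omega_T$ with $0<t<T$.
\end{enumerate}
\end{theorem}

\begin{remark}
Estimate \eqref{est} is that of \cite[Theorem 4.1]{CDS}. By Lemma~\ref{prop}(i),(ii), uniform non-collinearity and smallness of $\hat\mu$ imply \eqref{S} for some $\delta$. We ask for one more derivative of the basic state than \cite{CDS} does, in order to differentiate the zero order boundary coefficients. By Lemma~\ref{prop}(iv), $|N|\mu_\pm\to\pm\mu_0$ as $\ep\to0$, and $\mu_0$ is the incompressible threshold of \cite{T20}. The restriction in Theorem~\ref{sharp}(a) is satisfied by physical states, for which $|\hat\Hc|^2-|\hat\Ec|^2=2\hat q>0$.
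\end{remark}

\begin{remark}\label{equality}
At a point where $\hat\mu=\mu_\pm$, estimate \eqref{est} also fails if the minimum in \eqref{thr} is attained at some $k$ with $A\ne0$; see the end of Section~\ref{s6}. We do not decide the remaining case of equality. Like \cite{CDS}, this paper concerns a priori estimates. It does not treat existence of solutions or the nonlinear problem.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{s5}

We take $\Uc=(q,u,h,S)$ and $\wg=(\hg,\eg)$ as unknowns and write $X=(\Uc,\wg,\varphi)$. By Lemma~\ref{prop}, the states on $\omega_T$ lie in a compact set $\mathcal K$ on which $\mu_-<\hat\mu<\mu_+$ and $\hat H\times\hat\Hc\ne0$.

\subsection{Normal derivatives and the front}
The operators $D_t$ and $\hat H\cdot\hat\nabla$ are tangent to $\omega_T$. Multiplying the scalar equations in \eqref{P} by $J$ and the vector ones by $J(\hat\eta^{-1})^\intercal$, we get
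\begin{equation}\label{P2}
\sum_{j=0}^3a_jZ_j\Uc+a_4\Uc+\p_1(u_1,q,0,\dots,0)^\intercal=a_5F .
\end{equation}
All the matrices are in $W^{2,\infty}$, $a_0,\dots,a_3$ are symmetric, $a_0\ge c>0$, and $a_5$ is uniformly invertible. Together with $\dv h=0$, this expresses $\p_1(q,u_1,h_1)$ through $\Uc$, $Z\Uc$ and $F$. Similarly, \eqref{V} and \eqref{C1} give the normal derivatives of $\hg_1,\eg_1,\Hs_2,\Hs_3,\Es_2,\Es_3$. These six quantities determine $\Wc$, because $\ep|\hat\Psi_t|\le1-\delta$. Hence
\begin{equation}\label{normal}
\Nc\le C\big(\|\Uc\|_{\tan}+\|(\wg,\p_t\wg,\nabla'\wg)\|+\|\varphi\|_{H^{3/2}}+\|F\|\big).
\end{equation}
On $Q_T^+$ define $Y=(q,u_1,h_1,\Wc(t,-x_1,x'),e^{-x_1}\varphi)$. By non-collinearity, \eqref{C2} and \eqref{B1} can be solved for the gradient of the front:
\begin{equation}\label{front}
\nabla_{t,x'}\varphi=aY|_\Gamma,\quad a\in W^{2,\infty};\qquad \|Y\|+\|\nabla_{t,x}Y\|\le C\Nc .
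\end{equation}
In particular $\Nc\in L^2(0,T)$ for the solutions in Theorem~\ref{main}.

\subsection{A family of secondary symmetrizations}
Given $\lambda\in W^{2,\infty}(\omega_T)$, put
\[
w=(\hat v+\lambda\hat H)|_\Gamma,\qquad L=\p_t+w'\cdot\nabla',\qquad \mu_\lambda=\hat\Ec_1+\ep w_2\hat\Hc_3-\ep w_3\hat\Hc_2,
\]
and extend $\lambda,w$ independently of $x_1$. Define
\begin{align*}
2e^+_\lambda&=\hat\rho\hat c^2z^2+\hat\rho|v|^2+|H|^2+S^2+2\lambda\hat\rho\,v\cdot b,\\
2e^-_w&=|\Hc|^2+|\Ec|^2-2\ep\,w\cdot(\Ec\times\Hc).
\end{align*}
Let $\zeta=\zeta_0(x_1/d)$, where $\zeta_0\in C_0^\infty(-1,1)$, $0\le\zeta_0\le1=\zeta_0(0)$, and $d>0$ will be fixed in Lemma~\ref{garding}. Our energy is
\begin{equation}\label{I}
I_\lambda(X)=\int_{\Omega^+}Je^+_{\zeta^2\lambda}\,dx+\int_{\Omega^-}Je^-_{\zeta^2w}\,dx+\int_\Gamma\mu_\lambda\varphi\,\eg_1\,dx' .
\end{equation}
It is affine in $\lambda$.

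\begin{lemma}\label{identity}
Let $U,\Wc$ satisfy \eqref{C1}, \eqref{P}, and the Maxwell equations with a source $f$. The time derivative of the two volume integrals in \eqref{I} is
\[
\int_\Gamma\mathcal B\,dx'+O\big(\|U\|^2+\|\Wc\|^2+\|U\|\|F\|+\|\Wc\|\|f\|\big),
\]
where
\begin{multline*}
\mathcal B=q(u_1+\lambda h_1)-\ep^{-1}(\Es_2+\ep w_3\hg_1)(\Hs_3+\ep w_2\eg_1)\\+\ep^{-1}(\Es_3-\ep w_2\hg_1)(\Hs_2-\ep w_3\eg_1).
\end{multline*}
If \eqref{B1}, \eqref{B3} and \eqref{C2} hold without the terms containing undifferentiated $\varphi$, then
\begin{equation}\label{flux}
\mathcal B=(q-q^-)L\varphi-\mu_\lambda\big\{\varphi_t\eg_1+\ep^{-1}(\varphi_3\Hs_2-\varphi_2\Hs_3)\big\}.
\end{equation}
\end{lemma}

\begin{proof}
In the two conservation laws below, $\lambda$ and $w$ stand for $\zeta^2\lambda$ and $\zeta^2w$, and we omit terms that contribute only to the remainder. Multiply the four equations in \eqref{P} by $q$, $v+\lambda b$, $H+\lambda\hat\rho v$, $S$ and use $\hat\nabla\cdot H=0$. This gives
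\[
D_te^+_\lambda+\hat\nabla\cdot\big(q(v+\lambda H)\big)-(\hat H\cdot\hat\nabla)\big(v\cdot H+\lambda(e_0^+-S^2/2)\big)=0 .
\]
Its boundary flux is $q(u_1+\lambda h_1)$. Conservation of electromagnetic energy and momentum gives
\[
\hat\p_te^-_w+\hat\nabla\cdot\Pi=0,\qquad \Pi=\ep^{-1}\Ec\times\Hc+(w\cdot\Ec)\Ec+(w\cdot\Hc)\Hc-e_0^-w .
\]
On $\Gamma$ we have $w\cdot N=\hat\varphi_t$, and expanding the vector product shows that
\[
\Pi\cdot N-\hat\varphi_te^-_w=\ep^{-1}\big((\Ec+\ep w\times\Hc)\times(\Hc-\ep w\times\Ec)\big)\cdot N .
\]
Now $N=\mathbf t_2\times\mathbf t_3$ and $w=(\hat\varphi_t,0,0)+w_2\mathbf t_2+w_3\mathbf t_3$, where $\mathbf t_2=(\hat\varphi_2,1,0)$ and $\mathbf t_3=(\hat\varphi_3,0,1)$. The scalar products of $\Ec+\ep w\times\Hc$ and $\Hc-\ep w\times\Ec$ with $\mathbf t_2,\mathbf t_3$ are the four vacuum factors in $\mathcal B$. This proves the first claim.

The boundary relations give $u_1+\lambda h_1=L\varphi$ and
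\begin{equation}\label{tangE}
\Es_2+\ep w_3\hg_1=\ep\hat\Hc_3L\varphi-\mu_\lambda\varphi_2,\qquad \Es_3-\ep w_2\hg_1=-\ep\hat\Hc_2L\varphi-\mu_\lambda\varphi_3 .
\end{equation}
Since $\hat\Hc_2(\Hs_2-\ep w_3\eg_1)+\hat\Hc_3(\Hs_3+\ep w_2\eg_1)=q^-+\mu_\lambda\eg_1$, formula \eqref{flux} follows.
\end{proof}

On $\Gamma$, system \eqref{V} gives $\ep\p_t\eg_1=\p_2\Hs_3-\p_3\Hs_2$. Therefore the expression in braces in \eqref{flux} equals
\begin{equation}\label{cancel}
\p_t(\varphi\eg_1)+\ep^{-1}\big(\p_3(\varphi\Hs_2)-\p_2(\varphi\Hs_3)\big).
\end{equation}
This is the reason for the last term in \eqref{I}.

\subsection{Frozen coefficients}\label{frozen}
Freeze a state, take $\lambda$ constant and $\zeta=1$, and return to physical coordinates, where the interface is a moving plane. Replace $\varphi$ by the normal displacement $\varphi/|N|$ and $dx'$ by surface measure. The energy and the constraints are then invariant under rotations, and so are the boundary conditions, by \eqref{tangE}. The scalar $\hat\mu$ is replaced by $|N|\hat\mu$. A frequency $\xi\in\R^2$ becomes the vector in $N^\perp$ whose scalar products with $\mathbf t_2,\mathbf t_3$ are $\xi_2,\xi_3$; we denote its direction by $k(\xi)$.

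After a rotation and a scaling we may thus assume $N=(1,0,0)$ and $k=(0,1,0)$. Consider complex amplitudes $X=(U(y),\Wc(y),\varphi)$ of $e^{ix_2}$, where $y$ is the signed distance from the interface. Extend $I_\lambda$ to them as a Hermitian form, with integration in $y$ only. The constraints read
\begin{equation}\label{Cf}
f_2=i\p_yf_1\ \text{ for }f=H,\Hc,\Ec,\qquad H_1(0)=iA\varphi,\qquad \Hc_1(0)=iB\varphi .
\end{equation}

\begin{lemma}\label{min}
If $\lambda$ is admissible and \eqref{Cf} holds, then
\[
2I_\lambda(X)\ge\Delta_\lambda(k)|\varphi|^2,\qquad I_\lambda(X)\ge c\|(U,\Wc)\|^2-C|\varphi|^2,
\]
with $c,C>0$ locally uniform in the parameters.
\end{lemma}

\begin{proof}
Completing the squares in $v$ and then in $z$ gives
\[
2e^+_\lambda\ge GH\cdot\bar H,\qquad G=(1-\hat\rho\lambda^2)\,\mathrm{Id}-\frac{\hat\rho\lambda^4\,\hat H\otimes\hat H}{\hat c^2-\lambda^2|\hat H|^2}.
\]
For $|\lambda|<\lambda_*$ we have
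\[
G^{-1}=\frac1{1-\hat\rho\lambda^2}\Big(\mathrm{Id}+\frac{\hat\rho\lambda^4\,\hat H\otimes\hat H}{\hat c^2(1-\lambda^2/\lambda_*^2)}\Big)>0,
\]
so $e^+_\lambda$ is positive definite. Since $\hat H_1=0$, the Cauchy--Schwarz inequality in the tangential components gives $GH\cdot\bar H\ge(1-\hat\rho\lambda^2)(|H_1|^2+|H_2|^2/m_+^2)$. By \eqref{Cf},
\begin{equation}\label{plus}
\int_0^\infty2e^+_\lambda\,dy\ge\frac{1-\hat\rho\lambda^2}{m_+}|H_1(0)|^2=P|\varphi|^2 .
\end{equation}

In vacuum put $\nu=\ep w$, so that $m_-^2=1-\nu_1^2-\nu_2^2$ and $\mu_\lambda=\ell-\nu_3B$. By \eqref{Cf},
\[
\int_{-\infty}^0(\Ec\times\bar\Hc)_3\,dy=-i\,\Ec_1(0)\bar\Hc_1(0)=-B\,\Ec_1(0)\bar\varphi .
\]
Thus $\nu_3$ cancels from the energy. The vacuum and boundary part of $2I_\lambda$ is
\begin{multline}\label{minus}
\int_{-\infty}^0\big(|\Hc_3-\nu_1\Ec_2+\nu_2\Ec_1|^2+|\Ec_3+\nu_1\Hc_2-\nu_2\Hc_1|^2+g(\Ec)+g(\Hc)\big)dy\\+2\ell\re\big(\Ec_1(0)\bar\varphi\big),
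\end{multline}
where $g(f)=|f_1|^2+|f_2|^2-|\nu_1f_2-\nu_2f_1|^2$. With $\theta=1-\nu_1^2$ and $f_2=i\p_yf_1$,
\[
g(f)=\theta\Big|\p_yf_1-\frac{i\nu_1\nu_2}\theta f_1\Big|^2+\frac{m_-^2}\theta|f_1|^2\ge m_-\p_y|f_1|^2 .
\]
Hence \eqref{minus} is at least
\[
m_-B^2|\varphi|^2+m_-|\Ec_1(0)|^2+2\ell\re(\Ec_1(0)\bar\varphi)\ge(m_-B^2-\ell^2/m_-)|\varphi|^2 .
\]
Adding \eqref{plus} proves the first inequality. The second holds because $e^+_\lambda$ and the integrand in \eqref{minus} are positive definite and $|\Ec_1(0)|\le\|\Ec\|$.
\end{proof}

When $\Delta_\lambda(k)>0$, a convex combination of the two inequalities shows that $I_\lambda$ is coercive under \eqref{Cf}. We now make a uniform choice of $\lambda$.

By Lemma~\ref{prop}(iii), every pair of a state in $\mathcal K$ and a direction $\xi/|\xi|$ has a neighbourhood on which one constant $\lambda$ is admissible and $\Delta_\lambda(k(\xi))$ is bounded below by a positive number. Moreover, $\Delta_\lambda$ is even in $k$. By compactness we obtain:
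\begin{itemize}
\item finitely many closed cones $K_j=-K_j$ whose interiors cover $\R^2\setminus0$, and closed conic neighbourhoods $K_j'$ of $K_j\setminus0$;
\item a finite smooth partition of unity $\{\phi_i\}$ on $\mathcal K$;
\item constants $\lambda_{ij}$ for which $I_{\lambda_{ij}}$ is uniformly coercive on $\operatorname{supp}\phi_i\times K_j'$.
\end{itemize}
Let $\lambda_j(t,x')=\sum_i\phi_i\lambda_{ij}$, with $\phi_i$ evaluated at the state at $(t,x')$. Since $I_\lambda$ is affine in $\lambda$, the form $I_{\lambda_j}$ frozen at any point of $\omega_T$ is uniformly coercive for $\xi\in K_j'$.

\subsection{A G\r{a}rding inequality}
Write $\|X\|^2=\|\Uc\|^2+\|\wg\|^2+\|\varphi\|^2_{H^{1/2}}$.

\begin{lemma}\label{garding}
Let $d$ be small enough and $R=d^{-2}$. Suppose that, at a fixed time, $X$ satisfies \eqref{C1} and its Fourier transform in $x'$ is supported in $K_j\cap\{|\xi|\ge R\}$. Then
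\[
I_{\lambda_j}(X)\ge c\|X\|^2-C\|g\|^2_{L^2(\Gamma)},\qquad g=(h_1-\hat H'\cdot\nabla'\varphi,\ \hg_1-\hat\Hc'\cdot\nabla'\varphi).
\]
\end{lemma}

\begin{proof}
Constants in this proof are independent of $d$. Let $|\cdot|_a$ be the Sobolev norm on $\Gamma$ with weight $(R^2+|\xi|^2)^{a/2}$. For a family of functions $a_y(x')$, $y\in\R^2$, we have
\begin{equation}\label{mult}
\int|a_yf|^2_{\pm1/2}\,dy\le C|f|^2_{\pm1/2}\,\sup_{x'}\int\big(|a_y|^2+R^{-2}|\nabla'a_y|^2\big)dy .
\end{equation}
Indeed, the analogous bound for $|\cdot|_1$ is the Leibniz rule. For $|\cdot|_{-1}$ it follows by writing $f=Rf_0+\dv'f'$ with $f_0,f'\in L^2$. Interpolation gives \eqref{mult}. The same bound holds for a single multiplier.

Take a real Schwartz function $\chi$ with $\|\chi\|=1$ and spectrum in the unit disc. Put $\chi_y(x')=d^{-1}\chi((x'-y)/d)$ and $X_y=\zeta\chi_yX$. For small $d$ the spectrum of $X_y$ lies in $K_j'\cap\{|\xi|\ge R/2\}$. Let $I^y$ and $g^y$ be $I_{\lambda_j}$ (with $\zeta=1$) and $g$, with coefficients frozen at $(t,0,y)$. Then
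\begin{equation}\label{defect}
I^y(X_y)\ge c\|X_y\|^2-CR^{-2}\|(\dv h_y,\dv\hg_y,\dv\eg_y)\|^2-C|g^y(X_y)|^2_{-1/2}.
\end{equation}
To see this, work at each frequency $\xi$. Remove the three divergences by changing the tangential components parallel to $\xi$. Then remove $g^y$ by subtracting from $h_y$ and $\hg_y$ multiples of $\nabla e^{i\xi\cdot x'-|\xi||x_1|}$. The squared $L^2$ norms of these corrections are bounded by the last two terms in \eqref{defect}, and the boundary term of $I^y$ is unchanged. The corrected fields satisfy the frozen constraints, so coercivity and Plancherel's theorem give \eqref{defect}.

Now integrate \eqref{defect} in $y$, using $\int\chi_y^2\,dy=1$. By Plancherel's theorem,
\[
\int\|X_y\|^2dy\ge\|\zeta\Uc\|^2+\|\zeta\wg\|^2+c\|\varphi\|^2_{H^{1/2}} .
\]
The divergence terms contribute at most $C(Rd)^{-2}\|X\|^2=Cd^2\|X\|^2$. The first component of $g^y(X_y)$ is
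\[
\chi_y(h_1-\hat H'\cdot\nabla'\varphi)+\chi_y(\hat H'-\hat H'(y))\cdot\nabla'\varphi-\varphi\,\hat H'(y)\cdot\nabla'\chi_y ,
\]
and the second is similar. Use \eqref{mult} for the middle term, and $|\cdot|_{-1/2}^2\le R^{-1}\|\cdot\|^2$ for the others. Since $R\|\varphi\|^2\le\|X\|^2$, the total contribution is at most $C\|g\|^2+Cd^2\|X\|^2$.

It remains to compare $\int I^y(X_y)\,dy$ with $I_{\lambda_j}(X)$. The coefficients are Lipschitz, so the volume terms of the former equal
\[
\int_{\Omega^+}J\zeta^2e^+_{\lambda_j}+\int_{\Omega^-}J\zeta^2e^-_w+O(d)\|X\|^2 .
\]
The boundary terms differ by $\int_\Gamma\tilde\mu\varphi\eg_1$, where $\tilde\mu=\mu_{\lambda_j}-\int\mu_{\lambda_j}(y)\chi_y^2\,dy$. Here $|\tilde\mu|\le Cd$ and $|\nabla'\tilde\mu|\le C$. Also $|\eg_1|_{-1/2}\le C\|\eg\|$, because $\dv\eg=0$. So this difference is $O(d)\|X\|^2$ as well. Finally,
\[
e^+_{\zeta^2\lambda}=\zeta^2e^+_\lambda+(1-\zeta^2)e^+_0,\qquad e^-_{\zeta^2w}=\zeta^2e^-_w+(1-\zeta^2)e^-_0,
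\]
and $e_0^\pm$ are positive definite. Thus $I_{\lambda_j}(X)\ge(c-Cd)\|X\|^2-C\|g\|^2$.
\end{proof}

\subsection{The a priori estimate}
Fix $d$ and $R$ as in Lemma~\ref{garding}. Choose smooth real even functions $p_j(\xi)$, supported in $K_j\cap\{|\xi|\ge R\}$, which for $|\xi|\ge2R$ are homogeneous of degree one and satisfy $\sum p_j^2=|\xi|^2$. Let $\Lambda_j$ be the corresponding Fourier multipliers in $x'$.

By Calder\'on's commutator theorem \cite{Tay}, $[\Lambda_j,a]$ is bounded on $L^2$ for Lipschitz $a$. For $a\in W^{2,\infty}$, differentiation and interpolation show that it is bounded on $H^1$ and $H^{1/2}$. Put
\[
\Mc(t)=\int_0^t\big(\Nc^2+\Nc\|F\|_{\tan}\big)dt' .
\]

\begin{lemma}\label{commuted}
For a.e. $t$,
\[
I_{\lambda_j}(\Lambda_jX)\le C\Mc,\qquad I_0(\p_tX)\le C\Mc+C\|Y\|\,\Nc,\qquad \|Z_1\Uc\|^2\le C\Mc .
\]
\end{lemma}

\begin{proof}
We first argue for regular solutions. Let $(\Lambda,\lambda)$ be $(\Lambda_j,\lambda_j)$ or $(\p_t,0)$, and let $\psi=\Lambda\varphi$. The triple $\Lambda X$ satisfies \eqref{C1} exactly. By \eqref{P2} and the commutator bounds, it satisfies the plasma and Maxwell equations with sources of $L^2$ norm at most $C(\Nc+\|F\|_{\tan})$. So the first part of Lemma~\ref{identity} applies, and the time integral of its remainder is $O(\Mc)$.

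We say that a function $g$ on $\omega_T$ is \emph{of order zero} if
\begin{itemize}
\item $\|g(t)\|_{H^{1/2}}\le C\Nc(t)$, in the case $\Lambda=\Lambda_j$;
\item $g=a\cdot Y$ with Lipschitz $a$, in the case $\Lambda=\p_t$.
\end{itemize}
Sums of products $g\,\Lambda Y_i$ and $gg'$, with $g,g'$ of order zero, are called \emph{negligible}.

By \eqref{front}, $\psi$ is of order zero, and so are the commutators of $\Lambda$ with the boundary coefficients, applied to $Y$ or to $\nabla_{t,x'}\varphi$. Hence, modulo terms of order zero:
\begin{itemize}
\item each factor in $\mathcal B(\Lambda X)$, and each component of $\nabla_{t,x'}\psi$, has the form $a\cdot\Lambda Y$;
\item the fields $\Hs,\Es$ formed from $\Lambda\wg$ equal $\Lambda\Hs,\Lambda\Es$;
\item $\Lambda X$ satisfies \eqref{B1}--\eqref{B3} and \eqref{C2} without the terms containing undifferentiated $\psi$.
\end{itemize}
The algebra leading to \eqref{flux} therefore holds modulo negligible terms, and the term $(q-q^-)L\psi$ for $\Lambda X$ is negligible. The identity $\ep\p_t\Lambda\eg_1=\p_2\Lambda\Hs_3-\p_3\Lambda\Hs_2$ is exact, so \eqref{cancel} gives
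\[
\mathcal B(\Lambda X)=-\p_t(\mu_\lambda\psi\Lambda\eg_1)-\ep^{-1}\big(\p_3(\mu_\lambda\psi\Lambda\Hs_2)-\p_2(\mu_\lambda\psi\Lambda\Hs_3)\big)+\text{negligible terms}.
\]
Thus $I_\lambda(\Lambda X)$ is bounded by $C\Mc$ plus the integral of negligible terms over $(0,t)\times\Gamma$.

Products $gg'$ contribute $O(\Mc)$. For $\Lambda=\Lambda_j$, so do the products $g\Lambda Y_i$, by the duality of $H^{1/2}$ and $H^{-1/2}$. For $\Lambda=\p_t$, extend $g=a\cdot Y$ to $\Omega^+$ and use
\[
\int_\Gamma g\,\p_tY_i=-\frac d{dt}\int_{\Omega^+}g\,\p_1Y_i+\int_{\Omega^+}(\p_tg\,\p_1Y_i-\p_1g\,\p_tY_i).
\]
This proves the first two inequalities. For the third, apply $Z_1$ to \eqref{P2} and multiply by $Z_1\Uc$. The boundary term vanishes. The only commutator involving a normal derivative is $\sigma'\p_1(u_1,q,0,\dots,0)$, whose norm is at most $C\Nc$.

For solutions with only the regularity stated in Theorem~\ref{main}, replace $\Lambda_j$ by $\Lambda_j(1-\alpha^2\Delta')^{-1}$. Replace $\p_t$ by a backward difference quotient of step $\alpha$, and $Z_1$ by a difference quotient along its flow. These operators preserve the regularity class, in which the integrations by parts are legitimate. The bounds above are uniform in $\alpha$. For the difference quotient in time, $Y$ is replaced in places by its time shifts and averages, which satisfy the same bounds after integration in $t$. Letting $\alpha\to0$ along a subsequence gives the result for a.e. $t$.
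\end{proof}

We can now conclude. Put
\[
\mathcal L^2=\|\Uc\|^2+\|\wg\|^2+\|\varphi\|^2+\|F\|^2,\qquad \mathcal T^2=\|\nabla'\Uc\|^2+\|\nabla'\wg\|^2+\|\varphi\|^2_{H^{3/2}} .
\]
Differentiating $\mathcal L^2$ in time and using \eqref{front} gives $\mathcal L^2\le C\Mc$. By \eqref{C2}, the defect $g$ of $\Lambda_jX$ has $L^2$ norm at most $C\|\varphi\|_{H^1}$. Lemmas~\ref{garding} and~\ref{commuted} therefore yield
\[
\mathcal T^2\le C\sum_j\|\Lambda_jX\|^2+C\mathcal L^2\le C\Mc+C\|\varphi\|^2_{H^1},
\]
and interpolation gives $\mathcal T^2\le C\Mc$.

The volume part of $I_0$ is positive definite, by \eqref{H2}. By \eqref{front} and the equation for $\p_t\eg_1$, the boundary part of $I_0(\p_tX)$ satisfies
\[
\Big|\int_\Gamma\hat\mu\,\varphi_t\,\p_t\eg_1\Big|\le C\|Y\|^2_{H^{1/2}(\Gamma)}\le C\|(Y,\nabla'Y)\|\,\|\p_1Y\|\le C(\mathcal T+\mathcal L)\Nc .
\]
Hence $\|(\p_t\Uc,\p_t\wg)\|^2\le C\Mc+C\Mc^{1/2}\Nc$. Together with the bound for $Z_1\Uc$ and \eqref{normal}, this gives $\Nc^2\le C\Mc$. Then $\Mc'\le C\Mc+C\Mc^{1/2}\|F\|_{\tan}$, and \eqref{pointwise} follows from Gronwall's lemma.

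By Young's inequality, $\gamma\|e^{-\gamma t}\Nc\|_{L^2(0,T)}\le C\|F_\gamma\|_{H^1_{\tan,\gamma}}$ for $\gamma\ge\gamma_0$. Functions that vanish in the past satisfy $\gamma\|f_\gamma\|_{L^2}\le\|e^{-\gamma t}\p_tf\|_{L^2}$. So $\|e^{-\gamma t}\Nc\|_{L^2(0,T)}$ controls the norms of $U_\gamma$ in $H^1_{\tan,\gamma}$ and of $\Wc_\gamma,Y_\gamma$ in $H^1_\gamma$. The trace theorem bounds the third term in \eqref{est}. Finally, by \eqref{front},
\[
\gamma^2\|\varphi_\gamma\|^2_{H^1_\gamma(\omega_T)}\le C\gamma^2\|Y_\gamma\|^2_{L^2(\omega_T)}\le C\gamma\|Y_\gamma\|^2_{H^1_\gamma(Q_T^+)} .
\]
This proves Theorem~\ref{main}.\qed

\section{Proof of Theorem \ref{sharp}}\label{s6}

\subsection{The Lopatinski determinant}
Fix a state and normalize it as in Section~\ref{frozen}. Let $\C^+=\{\im s>0\}$. For $s\in\C^+$ and a unit vector $k\perp n$, put $\tau=s-s_0$, where $s_0=\hat v\cdot k$, and define
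\begin{gather*}
m_+^2=1-\frac{\hat\rho\tau^4}{(\hat\rho\hat c^2+|\hat H|^2)\tau^2-\hat c^2A^2},\qquad m_-^2=1-\ep^2(v_n^2+s^2),\qquad \re m_\pm>0,\\
\ell=\hat\Ec\cdot n+\ep sB^\perp,\qquad P=\frac{A^2-\hat\rho\tau^2}{m_+},\qquad V=m_-B^2-\frac{\ell^2}{m_-},\\ \Delta(s,k)=P+V .
\end{gather*}
The function $\Delta$ is holomorphic in $s\in\C^+$ and continuous in $(s,k)$. For admissible $\lambda$ it extends holomorphically to a neighbourhood of $s_\lambda$, and $\Delta(s_\lambda,k)=\Delta_\lambda(k)$.

In Appendix~\ref{app} we construct a decaying mode $X^s$, proportional to $e^{i(k\cdot x-st)}$, with front amplitude $1$. It satisfies the whole frozen problem except \eqref{B2}, and it has $q-q^-=\Delta(s,k)$.

For any mode with this dependence that satisfies the frozen problem except \eqref{B2}, formulas \eqref{flux} and \eqref{cancel} give
\begin{equation}\label{modeid}
2\im s\ I_\lambda(X)=-\im\big((\bar s-s_\lambda)(q-q^-)\bar\varphi\big).
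\end{equation}
If $\varphi=0$, then $X=0$ by Lemma~\ref{min}. So every such mode is a multiple of $X^s$, and growing modes correspond exactly to the zeros of $\Delta(\cdot,k)$ in $\C^+$.

Applied to $X^s$, identity \eqref{modeid} and Lemma~\ref{min} show that
\[
G_\lambda(s):=\frac{\Delta_\lambda(k)-\Delta(s,k)}{s-s_\lambda}
\]
has nonnegative imaginary part. As $y\to+\infty$, $\Delta(iy,k)/y$ has a positive limit, so $G_\lambda(iy)$ tends to a point of $\C^+$. By the minimum principle, $\im G_\lambda>0$ on $\C^+$.

At a zero $s$ of $\Delta$ we have $G_\lambda(s)=\Delta_\lambda/(s-s_\lambda)$, which forces $\Delta_\lambda<0$. By Lemma~\ref{prop}(iii), there is therefore no growing mode when $\mu_-\le\hat\mu\le\mu_+$. The next proposition completes the proof of part (a).

\subsection{Instability beyond the thresholds}

\begin{proposition}\label{zeros}
Suppose that $\Delta(\cdot,k)$ has no zero in $\C^+$ for any $k$. Then either $\mu_-\le\hat\mu\le\mu_+$, or $|\hat\Hc|=|\hat\Ec|$ and $\Delta(\cdot,k)$ vanishes to second order at $s_0$ for some $k$.
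\end{proposition}

We use Wolff's theorem \cite[Section 1.2]{Ab}. If a holomorphic map $f:\C^+\to\C^+$ has no fixed point, then there is exactly one $s_*\in\R\cup\{\infty\}$ such that
\begin{equation}\label{wolff}
|f(s)-s_*|^2\im s\le|s-s_*|^2\im f(s)\quad\text{for all }s\in\C^+ .
\end{equation}
For $s_*=\infty$ the inequality means $\im s\le\im f(s)$. The point $s_*$ below plays the role of the generalized zero of nonpositive type in the theory of Krein and Langer \cite{KL}.

\begin{proof}
\emph{Step 1: a real zero.} If $\Delta_0(k)<0$, then $f_k=s_0+\Delta_0/G_0$ maps $\C^+$ into itself, and
\[
\Delta(s,k)=G_0(s)\,(f_k(s)-s).
\]
So $f_k$ has no fixed point. Let $s_*(k)$ be its Wolff point. It is finite, since $f_k(iy)$ is bounded as $y\to\infty$.

Taking $s=s_*+iy$ in \eqref{wolff} gives $|f_k(s_*+iy)-s_*|\le y$. Now $G_0=\Delta_0/(f_k-s_0)$, and $G_0$ is bounded near $s_0$. Therefore
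\begin{equation}\label{realzero}
s_*\ne s_0,\qquad \Delta(s_*+iy,k)=O(y)\quad\text{as }y\downarrow0 .
\end{equation}
If $\Delta_0(k)\ge0$, put $s_*(k)=s_0$.

The function $s_*$ is continuous on the unit circle. To see this, let $k_i\to k$ with $\Delta_0(k_i)<0$. Divide \eqref{wolff} by $1+s_*(k_i)^2$ and pass to a limit point of $s_*(k_i)$ in $\R\cup\{\infty\}$. If $\Delta_0(k)<0$, uniqueness of the Wolff point identifies this limit with $s_*(k)$. If $\Delta_0(k)=0$, then $f_{k_i}\to s_0$ pointwise, and the limiting inequality forces the limit to be $s_0$. Moreover, $s_*$ is odd, because $\Delta(-\bar s,-k)=\overline{\Delta(s,k)}$.

\emph{Step 2: a barrier.} For $A\ne0$ let $\mathcal I(k)=\{s_\lambda:\lambda\text{ admissible}\}$. This is an open interval containing $s_0$, with endpoints continuous in $k$. We claim that $s_*$ is not an endpoint $e$ of $\mathcal I(k)$.

Near $e$, $\Delta$ is a meromorphic function of $\vartheta=\sqrt{\pm(e-s)}$, where the sign is chosen so that $\vartheta>0$ on $\mathcal I(k)$. If $s_*=e$, then \eqref{realzero} gives $\Delta=O(\vartheta^2)$. There are two cases.
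\begin{itemize}
\item If $m_-(e)>0$, then $e$ corresponds to $|\lambda|=\lambda_*$. Then $V$ is holomorphic in $s$ at $e$, while $P=c\vartheta+O(\vartheta^2)$ with $c>0$. This is a contradiction.
\item If $m_-(e)=0$, then $m_-\sim c\vartheta$, and boundedness of $\Delta$ forces $\ell(e)=0$. So $\ell^2/m_-=O(\vartheta^3)$. On $\mathcal I(k)$ we have $P\ge c\vartheta$ and $m_-B^2\ge0$, which is again a contradiction.
\end{itemize}

\emph{Step 3: the case $\hat H\ne0$.} The set $\{A>0\}$ is an open half circle, with endpoints $\pm k_0\perp\hat H$. By Step 2, either $s_*\in\mathcal I(k)$ on all of it, or $s_*\notin\overline{\mathcal I(k)}$ on all of it. By oddness the same alternative holds on $\{A<0\}$.

In the first case, every $k\ne\pm k_0$ has an admissible $\lambda$ with $\Delta_\lambda(k)\ge0$. So $\pm|N|\hat\mu\le\max_\lambda(r\mp\beta)$ for these $k$, and by continuity for all $k$. Thus $\mu_-\le\hat\mu\le\mu_+$.

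In the second case, $\Delta_0(k)<0$ for $k\ne\pm k_0$, and $s_*-s_0$ has constant sign on the half circle. Its values at $\pm k_0$ are opposite, so they vanish. By \eqref{realzero} and continuity, $\Delta_0(k_0)=0$. Since $\Delta_0=A^2+V(s_0,k)$, we get $V(s_0,k)\le0$ for all $k$, with equality at $k_0$.

Put $\theta=1-\ep^2v_n^2$. By \eqref{H3}, $|\hat\Hc|^2-|\hat\Ec|^2=\theta|\hat\Hc|^2-(\hat\Ec\cdot n)^2$, and direct expansion gives
\[
\theta m_-V=(|\hat\Hc|^2-|\hat\Ec|^2)\,m_-^2-(\theta B^\perp+\ep s\,\hat\Ec\cdot n)^2 .
\]
At $s=s_0$ the last bracket is linear in $k$, so it vanishes for some $k$. Hence $|\hat\Hc|\le|\hat\Ec|$. The equality at $k_0$ then shows that $|\hat\Hc|=|\hat\Ec|$ and that the bracket vanishes at $(s_0,k_0)$. Consequently both $V(\cdot,k_0)$ and $P=-\hat\rho\tau^2/m_+$ vanish to second order at $s_0$.

\emph{Step 4: the case $\hat H=0$.} Here $\mu_\pm=0$. Suppose that $\hat\mu\ne0$, and take $k\perp\hat\Hc$. Then
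\[
-\Delta=\frac{\hat\rho\tau^2}{m_+}+\frac{\ell^2}{m_-},\qquad m_+^2=1-\frac{\tau^2}{\hat c^2},\qquad \Delta_0<0 .
\]
Replacing $k$ by $-k$ if necessary, we may assume $s_*>s_0$. Let $s=s_*+iy$ and $y\downarrow0$. The first term stays away from zero, and its argument has a limit in $[0,\pi/2]$. The second term either tends to zero or has a limiting argument in $[0,\pi/2]$. So $\Delta$ does not tend to zero, contradicting \eqref{realzero}.
\end{proof}

\subsection{Variable coefficients}
We prove part (b). Fix $(t_0,x_0')$ with $0<t_0<T$. We claim that \eqref{est} implies, for the state at this point,
\begin{equation}\label{lower}
(\im s)^{3/2}\le C|\Delta(s,k)|\quad\text{for all $k$ and all $s$ in a given bounded subset of }\C^+ .
\end{equation}
Since the problem is real, \eqref{est} also holds for complex solutions. In the flat coordinates, write the mode $X^s$ as $e^{i\phi(t,x')}$ times a profile in $x_1$, where $\phi$ is linear. For small $\alpha>0$ and fixed $0\ne\chi\in C_0^\infty(\R^3)$, form the wave packets
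\[
[f]=\chi\Big(\frac{t-t_0}{\sqrt\alpha},\frac{x'-x_0'}{\sqrt\alpha}\Big)\,e^{i\phi(t-t_0,\,x'-x_0')/\alpha}\,f\Big(\frac{x_1}\alpha\Big).
\]
Let $\gamma=\im s/\alpha$. We measure functions in the norms
\[
\sum_{|a|\le m}\|e^{-\gamma(t-t_0)}(\alpha\p)^af\|_{L^2}.
\]
If $M$ is the $L^2$ norm of the cut-off factor, a packet has size $O(M)$ on $\omega_T$ and $O(\alpha^{1/2}M)$ in $Q_T^\pm$. Sizes relative to these will be called relative sizes. Take $\varphi=\alpha[1]$. The packets of $X^s$ satisfy the boundary relations other than \eqref{B2}, and the interior equations and constraints multiplied by $\alpha$, with relative error $O(\sqrt\alpha)$ for every $m$. We correct them to an exact solution.

Let $\Wc$ be the solution of \eqref{V}, \eqref{B3} that vanishes in the past. In the unknown $(\Hs,\Es)$, system \eqref{V} is symmetric hyperbolic by \eqref{H2}. Its boundary matrix is constant, and the conditions $\Es_2=\Es_3=0$ are maximally nonnegative \cite{CDS}. By \cite{Rauch}, such a problem with a smooth source $f$ vanishing in the past has a unique solution, with $\gamma\|\Wc_\gamma\|_{H^m_{\tan,\gamma}}\le C_m\|f_\gamma\|_{H^m_{\tan,\gamma}}$ for large $\gamma$. Here $H^m_{\tan,\gamma}$ is defined as in Section~\ref{s3}, with up to $m$ conormal derivatives. Nonzero boundary data are first lifted to the interior.

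The vacuum constraints in \eqref{C1} and \eqref{C2} follow from \eqref{V} and \eqref{B3}. Normal derivatives are recovered from \eqref{V} and \eqref{C1}. Hence $\Wc$ differs from its packet by relative size $O(\sqrt\alpha)$, for every $m$, and the same holds for the traces.

In the plasma, let $\Xi$ be the displacement profile from Appendix~\ref{app}, multiplied by the frozen matrix $\hat\eta$, so that $\Xi_1(0)=1$. Set
\[
h=\nabla\times(\alpha[\Xi]\times\hat h).
\]
Then $\dv h=0$ and $h_1=\dv'(\varphi\hat H')$ on $\omega_T$. Moreover, $h$ differs from its packet by relative size $O(\sqrt\alpha)$.

For $q,u,S$ take the packets, and subtract from $u_1$ and $q$ their defects in \eqref{B1} and \eqref{B2}, multiplied by $e^{-x_1/\alpha}$. These defects are $O(\sqrt\alpha)$ and $\Delta(s,k)[1]+O(\sqrt\alpha)$, respectively. Finally, define $F$ by \eqref{P}.

We have obtained a solution for which $\alpha F$ has relative size at most $C|\Delta(s,k)|+o(1)$ for $m=1$, with $C$ uniform for bounded $s$. Dropping the common factor $e^{-2\gamma t_0}$, we get
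\[
\|F_\gamma\|^2_{H^1_{\tan,\gamma}}\le C\alpha^{-3}\big(|\Delta(s,k)|+o(1)\big)^2M^2,\qquad \|\varphi_\gamma\|^2_{H^1_\gamma}\ge cM^2 .
\]
Inserting these bounds in \eqref{est} and letting $\alpha\to0$ proves \eqref{lower}.

By \eqref{lower}, $\Delta(\cdot,k)$ has no zero in $\C^+$, and it does not vanish to second order at any admissible $s_\lambda$. Proposition~\ref{zeros} gives $\mu_-\le\hat\mu\le\mu_+$. If the magnetic fields were collinear, then $\hat\mu=0$ by Lemma~\ref{prop}(ii). For $k$ orthogonal to both fields we would have
\[
\Delta=-\tau^2\big(\hat\rho/m_++\ep^2|\hat\Hc|^2/m_-\big),
\]
which is excluded. This proves Theorem~\ref{sharp}.\qed

\medskip
In the situation of Remark~\ref{equality}, the smooth function $\lambda\mapsto r\mp\ell$ has an interior maximum equal to zero. Since $A\ne0$, \eqref{Delta} shows that $\Delta(\cdot,k)$ vanishes to second order at the corresponding $s_\lambda$. This also contradicts \eqref{lower}.

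\appendix
\section{The normal modes}\label{app}

Let $N=(1,0,0)$, $k=(0,1,0)$, $y=x_1-v_nt$ and $s\in\C^+$. We omit the factor $e^{i(x_2-st)}$ and take $\varphi=1$.

\emph{Plasma.} The number $m_+^2$ does not lie in $(-\infty,0]$. Otherwise, with $K=1-m_+^2\ge1$, we would have
\[
\hat\rho\tau^4-K(\hat\rho\hat c^2+|\hat H|^2)\tau^2+K\hat c^2A^2=0 .
\]
This equation has only real roots $\tau$, because $A^2\le|\hat H|^2$. So $m_+$ is well defined. Put
\begin{gather*}
q=Pe^{-m_+y},\qquad z=\frac{1-m_+^2}{\hat\rho\tau^2}\,q,\qquad \Xi=\frac{iAz\hat H-\nabla q}{A^2-\hat\rho\tau^2},\\
v=-i\tau\Xi,\qquad H=iA\Xi+z\hat H,\qquad S=0 .
\end{gather*}
Then $\dv\Xi=-z$ and $\Xi_1(0)=1$. The definition of $m_+$ gives $q=\hat\rho\hat c^2z+\hat H\cdot H$. The frozen equations \eqref{P} and \eqref{B1}, and the plasma constraints, follow by substitution. Also $H=\nabla\times(\Xi\times\hat H)$.

\emph{Vacuum.} Let $\nu_1=\ep v_n$, $\nu_2=\ep s$, $\theta=1-\nu_1^2$, and
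\[
\varkappa=(m_-+i\nu_1\nu_2)/\theta,\qquad \varsigma=i\nu_2+\nu_1\varkappa .
\]
Then $\varkappa^2-1=\varsigma^2$ and $\varkappa-\nu_1\varsigma=m_-$. Since $\re m_-\ge\im\nu_2$, we have $\re\varkappa>0$. On functions proportional to $e^{\varkappa y}$, the operator $\ep\p_t$ acts as $-\varsigma$. Hence
\begin{gather*}
\Ec_1=-\frac\ell{m_-}e^{\varkappa y},\qquad (\Ec_2,\Hc_3)=i(\varkappa,\varsigma)\,\Ec_1,\\
\Hc_1=iBe^{\varkappa y},\qquad (\Hc_2,\Ec_3)=i(\varkappa,-\varsigma)\,\Hc_1
\end{gather*}
solves \eqref{maxwell}. At $y=0$ we find $\Es_2=im_-\Ec_1=-i\ell$ and $\Es_3=\nu_2\Hc_1=i\nu_2B$, which is \eqref{B3}. Moreover, $\Hs_2=-m_-B$ and $\Hs_3=-\nu_2\Ec_1$. Therefore
\[
q^-=-m_-B^2-\ell\,\Ec_1(0)=-V,\qquad q-q^-=P+V=\Delta(s,k).
\]

\end{document}
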